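\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{art}[thm]{}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\Lcal}{{\mathscr L}}
\newcommand{\Mcal}{{\mathscr M}}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Ucal}{{\mathscr U}}
\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\qdop}{{\mathbb Q}}
\newcommand{\zdop}{{\mathbb Z}}
\newcommand{\pdop}{{\mathbb P}}
\newcommand{\kdop}{{\mathbb K}}
\newcommand{\metr}{{\|\hspace{1ex}\|}}
\newcommand{\Xan}{{X^{\rm an}}}
\newcommand{\Xv}{{X_v^{\rm an}}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\proof}{\noindent {\bf Proof: \/}}
\newcommand{\qed}{{\hfill $\square$}}

\title{Equidistribution over function fields\\ by Lagrange interpolation}
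\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gubler's equidistribution theorem for small points, with
respect to a big semiample line bundle over an arbitrary function field. The product
formula bounds heights from below in terms of a Vandermonde determinant. At each
place, we estimate this determinant by counting how many points of a maximizing
configuration reduce to a given component of the special fibre. This count replaces
both Siu's inequality and the arithmetic Hilbert--Samuel formula, and it makes the
reduction to the function field of a curve unnecessary.
\end{abstract}

\section{Introduction}

The Galois orbits of points of small height tend to spread out according to a measure
determined by the height. Over function fields, this was established by Gubler
\cite{Gu4}. The purpose of this article is to derive his theorem, in its full
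generality, from Cramer's rule and a dimension count.

Let $B$ be an integral projective variety over a field $k$, regular in codimension $1$
and equipped with an ample class $\mathbf c$, and let $K=k(B)$. A line bundle $L$ with
an admissible metric $\varphi$ on a projective variety $X$ over $K$ gives rise to a
height $h_\varphi$ for points and for $X$ itself (see \S 3). For a place $v$ of $K$,
we write $\kdop_v$ for the completed algebraic closure of the completion $K_v$ and
$\Xv$ for the Berkovich space of $X$ over $\kdop_v$. This space carries Chambert-Loir's
measure $c_1(\varphi_v)^{\wedge d}$, where $d=\dim(X)$ (see \S 2).

After fixing a $K$-embedding of $\overline K$ into $\kdop_v$, the
$\Gal(\overline K/K)$-orbit $O(P)$ of $P \in X(\overline K)$ defines the probability
measure
$$\nu_P:=\frac{1}{|O(P)|}\sum_{Q \in O(P)} \delta_Q$$
on $\Xv$. A net in $X(\overline K)$ is {\it generic} if it eventually stays outside
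any given proper closed subset of $X$. We prove the following {\it equidistribution
theorem}, which is Theorem 1.1 of \cite{Gu4}.

\begin{thm} \label{main theorem}
Let $X$ be an irreducible projective variety of dimension $d$ over $K$, and let
$\varphi$ be a semipositive admissible metric on a big semiample line bundle $L$ on
$X$. If a generic net $(P_m)_{m \in I}$ in $X(\overline K)$ satisfies
$$\lim_m h_\varphi(P_m)=\frac{h_\varphi(X)}{(d+1)\deg_L(X)},$$
then, at every place $v$ of $K$, the measures $\nu_{P_m}$ converge weakly on $\Xv$ to
$\deg_L(X)^{-1}c_1(\varphi_v)^{\wedge d}$.
\end{thm}

Szpiro, Ullmo and Zhang \cite{SUZ} introduced the method of perturbing the metric by
$\ve f$ for a test function $f$, and Chambert-Loir \cite{Ch} carried it over to finite
places. The difficulty is to bound the perturbed heights from below when the perturbed
metric is no longer semipositive. Yuan \cite{Yu} overcame it for number fields by
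writing $f$ as a difference of positive metrics and proving an arithmetic version of
Siu's inequality. Gubler \cite{Gu4} and, for dynamical systems over a curve, Faber
\cite{Fa} adapted this to function fields. The proof in \cite{Gu4} replaces $B$ by a
generic curve, realizes formal metrics on global models over finite covers, twists
these models until they are nef, and applies Siu's inequality with an error term which
has to be controlled through all these steps. Extensions to quasi-projective varieties
are due to Yuan--Zhang (\cite{YZ}, Theorem 5.4.3) over curves and to Biswas--Cai
\cite{BC}, who again use generic curves. A second route, followed by Berman--Boucksom
\cite{BB} over $\qdop$ and by Chen--Moriwaki \cite{CM} over adelic curves, combines a
Hilbert--Samuel formula with the differentiability of a volume function. The local
non-archimedean forms of these two results are theorems of Boucksom--Eriksson \cite{BE}
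and Boucksom--Gubler--Martin \cite{BGM}, proved with the determinant of cohomology and
Deligne pairings. They imply the equidistribution of Fekete configurations, i.e. of the
maximizers of a Vandermonde determinant.

We keep the perturbation of \cite{SUZ} and Yuan's decomposition of $f$, but we treat
the Fekete configurations first, and directly. By Cramer's rule, such a configuration
has Lagrange sections of norm $1$. This property survives multiplication by a suitable
section of a second line bundle, which lets us restore semipositivity. The reductions of
the Lagrange sections are linearly independent, so the number of points reducing to a
component $Y$ of the special fibre is at most the dimension of a space of sections on
$Y$. Asymptotically, this dimension is given by the weight of $Y$ in Chambert-Loir's
measure. The resulting estimate (Lemma \ref{local lemma}) has an explicit error term
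which does not depend on $\varphi$. It controls the perturbation, and its case $\ve=0$
gives the half of the Hilbert--Samuel formula that we need.

Several of these devices have a history. Multiplying the Lagrange sections of a Fekete
configuration by an auxiliary section, and then bounding the density of interpolating
sets, is the archimedean method of Marzo--Ortega-Cerd\`a \cite{MO} and
Lev--Ortega-Cerd\`a \cite{LO}. The product formula was applied to Vandermonde
determinants by Baker--Rumely \cite{BR} on the projective line and by Looper \cite{Lo}
for polarized dynamical systems in any dimension; the latter takes its local
equidistribution results from \cite{BE} and \cite{BGM}. Integration along a segment of
metrics is used as in \cite{BB}.

In \S 2 and \S 3, we state the standard properties of formal models, measures and
heights that underlie the formulation of Theorem \ref{main theorem}. Beyond these, we
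quote only textbook results, chiefly the asymptotic Riemann--Roch formula for a nef
line bundle over a field. The count is done in \S 4. It leads to the fundamental
inequality in \S 5 and to the theorem in \S 6.

\vspace{3mm}
\centerline{\it Terminology}

Varieties are reduced, but they need not be geometrically reduced or geometrically
irreducible. Tensor products of line bundles on $X$ and of their metrics are written
additively. All metrics are continuous, and $\metr_\varphi$ is the norm given by the
metric $\varphi$. We identify metrics on $O_X$ with continuous functions $u$ by the
rule $\metr_{\varphi+u}=e^{-u}\metr_\varphi$. The supremum norm of $u$ is
$|u|_{\rm sup}$, and $\avg$ denotes the mean over a finite set.

\section{Chambert-Loir's measures}

Throughout this section, $\kdop$ is one of the fields $\kdop_v$, with valuation ring
$\kdop^\circ$, and $X$ is a reduced projective scheme of pure dimension $d$ over
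$\kdop$.

\begin{art} \rm \label{metrics}
Let $\Xcal$ be an admissible formal $\kdop^\circ$-model of $X$. A line bundle $\Lcal$
on $\Xcal$ with generic fibre $L$ defines a {\it formal metric} on $L$, for which the
local generators of $\Lcal$ have norm $1$. This metric is {\it semipositive} if the
restriction $\tilde\Lcal$ to the special fibre $\tilde\Xcal$ is nef. A {\it
semipositive model metric} is a metric with a positive integer multiple which is formal
and semipositive. Uniform limits of such metrics are called {\it semipositive
admissible}. The semipositive admissible metrics on $L$ are stable under convex
combinations with rational coefficients.
\end{art}

\begin{art} \rm \label{models}
We use the following facts from formal geometry (see \cite{BL}, \S 4, and \cite{Gu3},
2.5 and 2.6, for (a) and (b), and \cite{BGR}, Proposition 6.2.1/4, for (c)).
\begin{itemize}
\item[(a)] Finitely many formal models of $X$ are always dominated by a formal model
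$\Xcal$ with reduced special fibre. This fibre is proper of pure dimension $d$. For each
of its irreducible components $Y$, exactly one point $\xi_Y \in \Xan$ is sent to the
generic point of $Y$ by the reduction map $x \mapsto \tilde x$.
\item[(b)] Let $\Ucal$ be a formal affine open subset of such a model. An analytic
function on its generic fibre belongs to $\Ocal(\Ucal)$ if its absolute value is at
most $1$ at all $\kdop$-points.
\item[(c)] The absolute value of an analytic function on a strictly affinoid space
attains its supremum at a $\kdop$-point.
\end{itemize}
\end{art}

\begin{art} \rm \label{measures}
Semipositive admissible metrics $\varphi_1,\dots,\varphi_d$ on line bundles
$L_1,\dots,L_d$ determine a positive regular Borel measure
$c_1(\varphi_1)\wedge\dots\wedge c_1(\varphi_d)$ on $\Xan$ of total mass
$\deg_{L_1,\dots,L_d}(X)$. It is symmetric and multilinear, and it is weakly continuous
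under uniform convergence of the metrics. If $\theta$ is the formal metric given by a
line bundle $\Mcal$ on a model as in \ref{models}(a), then
\begin{equation} \label{model measure}
c_1(\theta)^{\wedge d}=\sum_Y \deg_{\tilde\Mcal}(Y)\,\delta_{\xi_Y}.
\end{equation}
For this construction, see \cite{Ch} and \cite{Gu3}, \S 3.
\end{art}

\begin{art} \rm \label{FS}
Let $a_0,\dots,a_l$ be global sections of a line bundle $A$ with no common zero. Their
{\it Fubini--Study metric} $\alpha$ is characterized by
$$\max_i \|a_i(x)\|_\alpha=1 \qquad (x \in \Xan).$$
As a pull-back of the standard metric on $O_{\pdop^l}(1)$, it is formal and
semipositive. A {\it test function} is a difference $\beta-\alpha$ of two Fubini--Study
metrics on the same line bundle.
\end{art}

The next lemma is a well-known variant of \cite{Gu1}, Theorem 7.12.

\begin{lem} \label{density}
The rational multiples of test functions are dense in $C(\Xan)$.
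\end{lem}

\proof The sum of two Fubini--Study metrics is the Fubini--Study metric of the pairwise
products of the sections. On a single line bundle, their maximum is the Fubini--Study
metric of the union of the two families. Hence the test functions form a group which is
stable under $\max$. It contains the constants $\log|c|$ for $c \in \kdop^\times$. By
the lattice version of the Stone--Weierstrass theorem, it remains to separate two points
$x \neq y$ of $\Xan$.

Take a section $a'$ of a very ample line bundle vanishing at neither point. Then $x$ and
$y$ are different seminorms on the coordinate ring of $\{a' \neq 0\}$. After replacing
$a'$ by a power, we therefore find a section $a$ of the same line bundle with
$|(a/a')(x)| \neq |(a/a')(y)|$. By symmetry and rescaling, we may assume
$|(a/a')(x)|<1<|(a/a')(y)|$. Choose generating sections $a_i$ and scale them so that
$|a_i/a'|\leq 1$ at $x$ and $y$. Let $\alpha$ be defined by $a'$ and the $a_i$, and let
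$\beta$ be defined by these sections together with $a$. Then $\beta-\alpha$ is zero at
$x$ and positive at $y$. \qed

\section{Heights}

We return to the variety $X$ over $K=k(B)$. The places $w$ of $K$ are the prime
divisors of $B$. The absolute values $|\;|_w=e^{-{\rm ord}_w}$ satisfy the product
formula with the weights $\mu(w):=\deg_{\mathbf c}(w)>0$. Taking norms, we get
\begin{equation} \label{product formula}
\sum_w \mu(w) \avg_{\sigma:F \to \kdop_w} \log|a^\sigma|_w=0 \qquad (a \in F^\times)
\end{equation}
for every finite extension $F/K$, where $\sigma$ runs through the $K$-embeddings.

\begin{art} \rm \label{admissible}
A {\it semipositive admissible metric} on $L$ is a family $\varphi=(\varphi_w)$ of
semipositive admissible metrics over the fields $\kdop_w$ with the following coherence
property. Over some dense open subset $V$ of $B$, a positive multiple $qL$ extends to a
line bundle on a projective model of $X$, and this extension induces $q\varphi_w$ for
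all $w \in V$. Note that only finitely many places lie outside $V$.
\end{art}

\begin{art} \rm \label{height of points}
Let $\psi=(\psi_w)$ be any family of metrics on $L$ which agrees with such a $\varphi$
at almost all places. For $P \in X(F)$ and a non-zero $F$-rational vector $z$ in the
fibre of $L$ at $P$, the {\it height} of $P$ is
$$h_\psi(P)=-\sum_w \mu(w)\avg_{\sigma:F \to \kdop_w}\log\|z^\sigma\|_{\psi_w}.$$
This is the usual weighted sum over the places of $F$, written in terms of embeddings.
It depends neither on $F$ nor, by \eqref{product formula}, on $z$. The points $P^\sigma$
run through $O(P)$, each one equally often. So if $\psi$ arises from $\varphi$ by adding
$u \in C(\Xv)$ at the single place $v$, then
\begin{equation} \label{perturbed height}
h_\psi(P)=h_\varphi(P)+\mu(v)\int u \,d\nu_P.
\end{equation}
\end{art}

\begin{art} \rm \label{height of X}
The height $h_\varphi(X)$ is constructed in \cite{Gu2}, \S 11. We need two of its formal
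properties.
\begin{itemize}
\item[(a)] For semipositive admissible metrics $\varphi$ and $\rho$ on $L$, we have
$$h_\varphi(X)-h_\rho(X)=\sum_w\mu(w)\sum_{i=0}^d\int(\varphi_w-\rho_w)\,
c_1(\varphi_w)^{\wedge i}\wedge c_1(\rho_w)^{\wedge (d-i)}.$$
\item[(b)] If $L=p^*O(1)$ for a morphism $p:X \to \pdop_K^d$ and if $\rho$ is the
pull-back of the standard metric at every place, then $h_\rho(X)=0$.
\end{itemize}
Property (a) results from changing the $d+1$ metrics in the height one at a time, since
the measures are defined by such differences of local heights (\cite{Gu3}, 3.8).
Property (b) is the projection formula together with $c_1(O(1))^{d+1}=0$ on $\pdop^d_B$.
\end{art}

\begin{art} \rm \label{reductions}
To prove Theorem \ref{main theorem}, we may assume that $L$ is generated by global
sections and that $q=1$ in \ref{admissible}. Indeed, passing to a positive multiple of
$(L,\varphi)$ changes neither the hypothesis nor the conclusion.

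We may also assume that $X$ is geometrically reduced. There is a finite purely
inseparable extension $K'/K$ for which $X':=(X \otimes_K K')_{\rm red}$ has this
property (\cite{EGA}, 4.6.6). Every place extends uniquely to $K'$, and we keep the
absolute values and the weights. Passing to $X'$ does not affect the algebraic points,
their heights and orbits, the Zariski topology or the topological space $\Xv$. The
degree, the height and the measure of $X$ are linear in the fundamental cycle, so all
three are divided by the multiplicity of $X'$ in $X\otimes_K K'$. This factor cancels
in the theorem.
\end{art}

\section{Interpolating sets}

In this section, $X$ and $\kdop$ are as in \S 2. We show that Chambert-Loir's measure
bounds the density of a set which has Lagrange sections of norm $1$.

\begin{Def} \rm \label{interpolating}
Let $\theta$ be a metric on a line bundle $M$. A finite subset $S$ of $X(\kdop)$ is {\it
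interpolating} for $\theta$ if for every $x \in S$ there is $\ell_x \in H^0(X,M)$ with
$$\|\ell_x\|_\theta \leq 1 \text{ on } X(\kdop), \qquad \|\ell_x(x)\|_\theta=1, \qquad
\ell_x=0 \text{ on } S \setminus \{x\}.$$
\end{Def}

\begin{art} \rm \label{RR}
We recall the {\it asymptotic Riemann--Roch formula} (\cite{De}, Proposition 1.31). For a
line bundle $H$ on a proper scheme $W$ of dimension $e$ over a field, we have
$h^0(W,H^{\otimes r})=O(r^e)$. If $H$ is nef, then
$$h^0(W,H^{\otimes r})=\deg_H(W)\frac{r^e}{e!}+O(r^{e-1}).$$
\end{art}

\begin{lem} \label{counting}
Let $\theta$ be a semipositive formal metric. Suppose that $S_r$ is interpolating for
$r\theta$, where $r$ runs through an infinite set of positive integers. Then every
continuous function $g \geq 0$ on $\Xan$ satisfies
$$\limsup_r \frac{d!}{r^d}\sum_{x \in S_r} g(x) \leq \int g\, c_1(\theta)^{\wedge d}.$$
\end{lem}

\proof By Lemma \ref{density}, we can approximate $g$ from above by rational multiples
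of test functions. Clearing denominators, we may assume that $g$ is a formal metric on
$O_X$. By \ref{models}(a), both $g$ and $\theta$ come from line bundles on one model
$\Xcal$ with reduced special fibre. Let $\Mcal$ be the line bundle giving $\theta$, with
$\tilde\Mcal$ nef.

By \ref{models}(b), the sections $\ell_x$ for $x \in S_r$ extend to sections of
$\Mcal^{\otimes r}$. The reduction of $\ell_x$ is non-zero at $\tilde x$ and zero at
$\tilde y$ for all other $y \in S_r$. For a reduced closed subscheme $W$ of
$\tilde\Xcal$, the reductions of those $\ell_x$ with $\tilde x \in W$ are therefore
linearly independent on $W$. Hence
\begin{equation} \label{count}
|\{x \in S_r \mid \tilde x \in W\}| \leq h^0(W,\tilde\Mcal^{\otimes r}).
\end{equation}

Every irreducible component $Y$ of $\tilde\Xcal$ has a dense open subset $U_Y$ such that
$g(x)=g(\xi_Y)$ whenever $\tilde x \in U_Y$. To see this, take a non-empty formal affine
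open subset $\Ucal$ which meets no other component and on whose generic fibre
$g=-\log|\gamma|$ for an invertible function $\gamma$. By \ref{models}(b) and (c), we can
write $\gamma=c\gamma'$, where $c \in \kdop^\times$ and where $\gamma' \in \Ocal(\Ucal)$
has non-zero reduction. Let $U_Y$ be the locus where this reduction does not vanish.
Then $g=-\log|c|$ on the preimage of $U_Y$, which contains $\xi_Y$.

The complement $Z$ of $\bigcup_Y U_Y$ in $\tilde\Xcal$ has dimension less than $d$. From
\eqref{count} and $g \geq 0$, we get
$$\sum_{x \in S_r}g(x) \leq \sum_Y g(\xi_Y)\,h^0(Y,\tilde\Mcal^{\otimes r})
+|g|_{\rm sup}\,h^0(Z,\tilde\Mcal^{\otimes r}).$$
Now the claim follows from \ref{RR} and \eqref{model measure}. \qed

\section{The fundamental inequality}

Let $X$, $L$, $\varphi$ and $v$ be as in Theorem \ref{main theorem}, with the additional
assumptions made in \ref{reductions}. Since $L$ is big and nef, \ref{RR} shows that
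$D:=\deg_L(X)$ is positive.

\begin{art} \rm \label{sections}
The field $K$ is infinite, so $d+1$ general sections $t_0,\dots,t_d$ of $L$ have no
common zero. They define a morphism $p:X \to \pdop_K^d$ with $p^*O(1)=L$, which is
generically finite of degree $D$. Let $\rho=(\rho_w)$ be their Fubini--Study metric. We
fix $b \geq 1$ such that $(p_*O_X)(b)$ is generated by global sections, and we choose
sections $e_1,\dots,e_D \in H^0(X,bL)$ forming a basis of its generic stalk. For
$n \geq b$, the products
$$t_0^{i_0}\cdots t_d^{i_d}\,e_j \qquad (i_0+\dots+i_d=n-b,\quad 1 \leq j \leq D)$$
are then linearly independent in $H^0(X,nL)$. We call them $s_1,\dots,s_N$, where
\begin{equation} \label{N}
N=D\binom{n-b+d}{d}\sim D\,\frac{n^d}{d!}.
\end{equation}

After shrinking $V$ in \ref{admissible}, the sections $t_i$ and $e_j$ extend to the model
over $V$. We may also assume that the $t_i$ have no common zero there, because their
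common zero locus is proper over $V$ and misses the generic fibre. Hence there is a
finite set $\Sigma$ of places, containing $v$, such that $\varphi_w=\rho_w$ and
$\|e_j\|_{b\rho_w}\leq 1$ for all $w \notin \Sigma$ and all $j$.
\end{art}

\begin{art} \rm \label{Vandermonde}
The {\it Vandermonde determinant} $\Delta_n(x_1,\dots,x_N):=\det(s_i(x_j))$ is a section
of $(nL)^{\boxtimes N}$ on $X^N$. For a metric $\psi$ on $L$ at the place $w$, we set
$$\chi_{n,w}(\psi):=-\frac{1}{nN}\log\sup_{X(\kdop_w)^N}\|\Delta_n\|_{n\psi}.$$
The supremum is finite by compactness. It is non-zero because the $s_i$ remain linearly
independent on the reduced scheme $X\otimes_K\kdop_w$. Directly from the definition, we
have
\begin{equation} \label{Lipschitz}
|\chi_{n,w}(\psi)-\chi_{n,w}(\psi')| \leq |\psi-\psi'|_{\rm sup}.
\end{equation}
Let $C_w \geq 1$ be an upper bound for the functions $\|e_j\|_{b\rho_w}$, with $C_w=1$
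for $w \notin \Sigma$. Then $\|s_i\|_{n\rho_w}\leq C_w$ for all $i$, and the ultrametric
inequality gives
\begin{equation} \label{reference}
\chi_{n,w}(\rho_w)\geq -\frac{1}{n}\log C_w.
\end{equation}
\end{art}

The product formula turns these local quantities into a lower bound for heights.

\begin{lem} \label{global lemma}
Let $\psi=(\psi_w)$ be a family of metrics on $L$ with $\psi_w=\rho_w$ for
$w \notin \Sigma$. For every generic net $(P_m)_{m\in I}$ and every $n \geq b$, we have
$$\liminf_m h_\psi(P_m)\geq\sum_{w \in \Sigma}\mu(w)\chi_{n,w}(\psi_w).$$
\end{lem}

\proof Denote the right hand side by $\kappa$. It suffices to show that
$T:=\{P \in X(\overline K)\mid h_\psi(P)<\kappa\}$ is not Zariski dense in $X$.

Let $Q_1,\dots,Q_N$ be points over a finite extension $F$ with
$\Delta_n(Q_1,\dots,Q_N)\neq 0$. This value has the form
$a\,z_1^{\otimes n}\otimes\dots\otimes z_N^{\otimes n}$, with $a \in F^\times$ and with
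$z_j$ in the fibre of $L$ at $Q_j$. By \eqref{product formula},
$$n\sum_{j=1}^N h_\psi(Q_j)=-\sum_w\mu(w)\avg_{\sigma:F\to\kdop_w}
\log\|\Delta_n(Q_1^\sigma,\dots,Q_N^\sigma)\|_{n\psi_w}\geq nN\kappa,$$
since the places outside $\Sigma$ contribute non-negative terms by \eqref{reference}. So
some $Q_j$ lies outside $T$. In other words, $\Delta_n$ vanishes on $T^N$. This means
that a non-trivial $\overline K$-linear combination $s$ of $s_1,\dots,s_N$ vanishes on
$T$.

The set $T$ is Galois stable, and the Galois group permutes the irreducible components of
$X\otimes_K\overline K$ transitively. If $T$ were dense in $X$, it would thus be dense
in the reduced scheme $X\otimes_K\overline K$. Then $s=0$, contrary to the linear
independence of the $s_i$. \qed

\vspace{3mm}
From now on, {\it $n$ tends to infinity through the factorials}, so that it is eventually
divisible by any given positive integer. In the next two statements, we work over
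$\kdop=\kdop_w$ for a single place $w$ and we drop the index $w$. For a semipositive
admissible metric $\phi$ on $L$ at this place, let $\lambda_\phi$ be the probability
measure $D^{-1}c_1(\phi)^{\wedge d}$. The following lemma is the main step of the proof.

\begin{lem} \label{local lemma}
Let $\phi$ be a semipositive admissible metric on $L$, let $\alpha,\beta$ be
Fubini--Study metrics on a line bundle $A$ and let $\ve \geq 0$ be rational. We set
$$\psi:=\phi+\ve(\beta-\alpha), \qquad \eta(\ve):=\frac{\deg_{L+\ve A}(X)}{D}-1.$$
Then every $u \in C(\Xan)$ satisfies
$$\liminf_n\big(\chi_n(\psi)-\chi_n(\psi-u)\big)\geq
\int u\,d\lambda_\phi-2\,|u|_{\rm sup}\,\eta(\ve).$$
\end{lem}

\proof By \eqref{Lipschitz} and \ref{measures}, both sides are continuous in $\phi$ for
uniform convergence. So we may assume that there is an integer $q \geq 1$ such that
$q\phi$ is a semipositive formal metric and $q\ve \in \zdop$. Then
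$\theta:=q\phi+q\ve\beta$ is a semipositive formal metric on $qL+q\ve A$.

Let $n=qr$. The metric $n\psi$ is formal, so $\Xan$ is covered by finitely many strictly
affinoid domains on which $nL$ has a generator of norm $1$. Applying \ref{models}(c) to
their products, we see that $\|\Delta_n\|_{n\psi}$ attains its supremum at some
$(x_1,\dots,x_N)\in X(\kdop)^N$. The $x_j$ are distinct, as the supremum is non-zero.
Evaluating $\|\Delta_n\|_{n(\psi-u)}$ at the same configuration gives
\begin{equation} \label{evaluation}
\chi_n(\psi)-\chi_n(\psi-u)\geq\frac{1}{N}\sum_{j=1}^N u(x_j).
\end{equation}

We claim that $S_r:=\{x_1,\dots,x_N\}$ is interpolating for $r\theta$. We trivialize the
fibre of $nL$ at each $x_j$ by a vector of $n\psi$-norm $1$. Then
$$\ell_j(x):=\frac{\Delta_n(x_1,\dots,x_{j-1},x,x_{j+1},\dots,x_N)}
{\Delta_n(x_1,\dots,x_N)}$$
is a global section of $nL$. It has norm $1$ at $x_j$ and it vanishes at the other points
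of $S_r$. By maximality, $\|\ell_j\|_{n\psi}\leq 1$ on $X(\kdop)$. The sections defining
$\alpha$ have norm at most $1$ everywhere, and one of them, say $a$, has norm $1$ at
$x_j$. Hence $\ell_j\otimes a^{\otimes n\ve}$ has the three properties of Definition
\ref{interpolating} for the metric $n\psi+n\ve\alpha=r\theta$. This proves the claim.

Expanding by multilinearity, we find
$$\frac{1}{q^dD}\,c_1(\theta)^{\wedge d}=\lambda_\phi+\lambda',$$
where $\lambda'$ is a positive measure of mass $\eta(\ve)$. We apply Lemma \ref{counting}
to $g:=|u|_{\rm sup}-u$, which takes values in $[0,2|u|_{\rm sup}]$. Since
$N\sim q^dD\,r^d/d!$ by \eqref{N}, we obtain
$$\limsup_n\frac{1}{N}\sum_{j=1}^N g(x_j)\leq\int g\,d(\lambda_\phi+\lambda')
\leq |u|_{\rm sup}-\int u\,d\lambda_\phi+2\,|u|_{\rm sup}\,\eta(\ve).$$
Together with \eqref{evaluation}, this is the assertion. \qed

\begin{cor} \label{HS}
For every semipositive admissible metric $\phi$ on $L$, we have
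$$\liminf_n\chi_n(\phi)\geq\frac{1}{(d+1)D}\sum_{i=0}^d\int(\phi-\rho)\,
c_1(\phi)^{\wedge i}\wedge c_1(\rho)^{\wedge(d-i)}.$$
\end{cor}

\proof For rational $\tau\in[0,1]$, the metric $\phi_\tau:=\rho+\tau(\phi-\rho)$ is
semipositive admissible, and $\int(\phi-\rho)\,d\lambda_{\phi_\tau}$ is the value of the
polynomial
$$G(\tau):=\frac{1}{D}\sum_{i=0}^d\binom{d}{i}\tau^i(1-\tau)^{d-i}\int(\phi-\rho)\,
c_1(\phi)^{\wedge i}\wedge c_1(\rho)^{\wedge(d-i)}.$$
Fix an integer $l\geq 1$. For $j=1,\dots,l$, we apply Lemma \ref{local lemma} to
$\phi_{j/l}$ with $\ve=0$ and $u=(\phi-\rho)/l$. Here $\eta(0)=0$ and
$\phi_{j/l}-u=\phi_{(j-1)/l}$. Adding the $l$ inequalities and using \eqref{reference},
we get
$$\liminf_n\chi_n(\phi)\geq\liminf_n\big(\chi_n(\phi)-\chi_n(\rho)\big)
\geq\frac{1}{l}\sum_{j=1}^l G(j/l).$$
As $l\to\infty$, the last term tends to $\int_0^1G(\tau)\,d\tau$. This is the required
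bound, because $\binom{d}{i}\int_0^1\tau^i(1-\tau)^{d-i}d\tau=\frac{1}{d+1}$. \qed

\vspace{3mm}
Summation over the places now yields the {\it fundamental inequality}.

\begin{prop} \label{fundamental inequality}
Let $f=\beta-\alpha$ be a test function on $\Xv$ and let $\eta$ be as in Lemma
\ref{local lemma}. For every generic net $(P_m)_{m\in I}$ and every rational $\ve>0$, we
have
\begin{equation*}
\begin{split}
\liminf_m\Big(&h_\varphi(P_m)+\ve\mu(v)\int f\,d\nu_{P_m}\Big)\\
&\geq\frac{h_\varphi(X)}{(d+1)D}
+\ve\mu(v)\Big(\int f\,d\lambda_{\varphi_v}-2\,|f|_{\rm sup}\,\eta(\ve)\Big).
\end{split}
\end{equation*}
\end{prop}

\proof Let $\psi_v:=\varphi_v+\ve f$ and $\psi_w:=\varphi_w$ for $w\neq v$. By
\eqref{perturbed height}, the left hand side equals $\liminf_m h_\psi(P_m)$. By Lemma
\ref{global lemma}, it is at least
$$\sum_{w\in\Sigma}\mu(w)\chi_{n,w}(\varphi_w)
+\mu(v)\big(\chi_{n,v}(\psi_v)-\chi_{n,v}(\varphi_v)\big)$$
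for every $n \geq b$. We let $n\to\infty$. By Corollary \ref{HS} and \ref{height of X},
the lower limit of the sum over $\Sigma$ is at least $h_\varphi(X)/((d+1)D)$. The
remaining term is estimated by Lemma \ref{local lemma} with $\phi=\varphi_v$ and
$u=\ve f$. \qed

\section{The equidistribution theorem}

We conclude with the variational argument of \cite{SUZ}.

\vspace{3mm}
\noindent {\bf Proof of Theorem \ref{main theorem}:\:}
By \ref{reductions}, we may work in the setting of \S 5. Let $f$ be a test function on
$\Xv$. By hypothesis, $h_\varphi(P_m)$ converges to $h_\varphi(X)/((d+1)D)$. We cancel
these two terms in Proposition \ref{fundamental inequality} and divide by $\ve\mu(v)$.
This leaves
$$\liminf_m\int f\,d\nu_{P_m}\geq\int f\,d\lambda_{\varphi_v}
-2\,|f|_{\rm sup}\,\eta(\ve)$$
for all rational $\ve>0$. As $\eta$ is a polynomial with $\eta(0)=0$, the error term
disappears for $\ve\to 0$. Since $-f$ is a test function as well, we conclude that
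$$\lim_m\int f\,d\nu_{P_m}=\int f\,d\lambda_{\varphi_v}.$$
All measures involved have mass $1$, so Lemma \ref{density} extends this identity to
every $f\in C(\Xv)$. Hence $\nu_{P_m}$ converges weakly to
$\lambda_{\varphi_v}=\deg_L(X)^{-1}c_1(\varphi_v)^{\wedge d}$. \qed

\end{document}
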